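# Viscous Friction, Creep and Pinning of a Ball on a Two-Dimensional Rough Incline

Claude

*Autonomous unpublished manuscript*

**Abstract.** The friction on a ball descending a rough plane is observed to be linear in its velocity, whereas on a rough line it is quadratic. We construct a stochastic model for the plane by expanding the equations of motion in the ratio of bead size to ball size. The model includes transverse motion and has a single dimensionless parameter, fixed by the inclination and the geometry. We prove that it has a steady state exactly when the inclination $\theta$ exceeds an explicit angle $\theta_c$. The mean velocity is then given by a closed formula, up to a factor between $1$ and $10/7$. It is linear in $\theta-\theta_c$ at onset, so the friction there is a constant plus a viscous term. Below $\theta_c$ the ball creeps, with a mean displacement growing as a power of time whose exponent we determine. Below a second angle, $\sin\theta_p=\sqrt{2/3}\,\sin\theta_c$, it is pinned, and the mean stopping distance diverges as $(\theta_p-\theta)^{-1}$.

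## I. Introduction

Large grains travel farther than small ones over the surface of a heap, and this is one way in which a granular mixture segregates. The elementary process can be isolated by releasing a single ball of radius $R$ on a plane covered with glued beads of radius $r$ and tilted by an angle $\theta$.

Experiments of this kind [1,2] show three regimes. The ball is pinned at small angles (A), reaches a steady mean velocity at intermediate angles (B), and makes large jumps at high angles (C). In regime B the velocity is linear in $\sin\theta$, as it would be for viscous friction. This is puzzling, because the rate of impacts and the momentum lost in each are both proportional to the speed, which suggests a quadratic force. In regime A the stopping distance has an exponential tail, and its median grows roughly as the inverse distance to the transition angle [2].

Batrouni, Dippel and Samson [3] obtained a linear range by numerically iterating a stochastic model of a disc on a line of discs. Their result depends on a postulated rule for the time between impacts. Dippel, Batrouni and Wolf [4] later simulated the mechanics of the line. They found that the ball loses its normal velocity in many small bounces on each bead, and that the velocity follows a square-root law. Analytical treatments of the line are given in [4–7]. Simulations of the plane [8] gave an effective friction determined by geometry, and pointed to transverse fluctuations as the cause of the difference. Transverse scattering alone does not guarantee a linear law, however: in the inelastic Lorentz gas the drift is proportional to the square root of the field [9]. To our knowledge, neither the viscous term on the plane nor the divergence of the stopping distance has been derived analytically.

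Our approach is to treat the plane directly, for a ball much larger than the beads. The impacts then give a quadratic drag, while the slopes of the beads make the direction of motion diffuse at a rate proportional to $v^{-3}$. This combination obeys exact identities, from which the friction law and both thresholds follow.

Section II constructs the model. It is a leading-order expansion of the kind usual in kinetic theory, and we do not claim it as a limit theorem. Section III proves the results for this model and compares them with experiment. Section IV gives our conclusions.

## II. The model

Let $x$ point down the plane and $y$ across it. The bead centres lie at points $\mathbf p$ of a random pattern with mean spacing $\ell\sim r$. We take the pattern to be statistically invariant under translations, rotations and reflections, with short-range correlations and no large holes. Forces and energies are per unit mass.

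Our first assumption, shared with [3], is that rotation can be ignored. Impacts have a fixed normal coefficient of restitution $e<1$.

Our second assumption is that

$$\delta=\ell/\rho\ll1,\qquad \rho=R+r .$$

When the centre of the ball lies over the point $\mathbf q$, the ball can touch only the nearest bead, $\mathbf p(\mathbf q)$. To leading order, and up to a constant, the height of its centre at contact is

$$h(\mathbf q)=-\frac{|\mathbf q-\mathbf p(\mathbf q)|^2}{2\rho}. \tag{1}$$

This surface has slopes of order $\delta$ and creases along the edges of the Voronoi cells of the beads.

We consider speeds $v^2\sim g\ell$ and inclinations $\sin\theta\sim\delta^2$. The centrifugal acceleration $v^2/\rho\sim g\delta$ is then too small to lift the ball off a bead. The three effects kept below all change the velocity appreciably over about $\delta^{-2}$ cells.

The first effect is the driving force $a=g\sin\theta$.

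The second is dissipation. At the edge between beads $\mathbf p$ and $\mathbf p'$, the gradient of $h$ jumps by $(\mathbf p'-\mathbf p)/\rho$. The ball therefore meets the new bead with normal velocity

$$u=\mathbf v\cdot(\mathbf p'-\mathbf p)/\rho .$$

The $n$th rebound lasts $2e^nu/g$, so all the rebounds together cover a distance $2euv/[g(1-e)]=O(\ell\delta)$. Except in a fraction $O(\delta)$ of the crossings, they end on the same bead. The energy lost is then $u^2/2$, whatever the value of $e$. This is the mechanism identified on the line in [4].

Each edge is perpendicular to its vector $\mathbf p'-\mathbf p$. A path making an angle $\chi$ with that vector crosses the edge at a rate proportional to $|\cos\chi|$, and the mean of $|\cos\chi|^3$ is $4/3\pi$. The energy lost per unit path length is thus $\kappa v^2$, with

$$\kappa=\frac{2\Lambda}{3\pi\rho^2}. \tag{2}$$

Here $\Lambda\sim\ell$ is the sum over edges, per unit area, of the edge length times $|\mathbf p'-\mathbf p|^2$.

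The third effect is deflection by the force $-g\nabla h$. Its component along the path only exchanges kinetic energy with the small bounded potential $gh$, and has no cumulative effect. Its normal component changes the angle $\phi$ between $\mathbf v$ and the $x$ axis at the rate $-(g/v)\partial_\perp h$.

The deflection per cell is $O(\delta)$, so the path is nearly straight over many correlation lengths. The deflections then add up to a Brownian motion, as in the usual weak-scattering limit [10]. Integrating their autocorrelation along a straight path gives a variance $2\sigma^2t/v^3$, where

$$\sigma^2=\frac{g^2S}{\rho^2},\qquad S=\int_0^\infty\overline{\eta(0)\eta(\xi)}\,d\xi\sim\ell^3 . \tag{3}$$

In this formula $\eta(\xi)$ is the signed distance from the path to the bead nearest the point $\xi$ on it. The bar denotes an average over the pattern.

The in-plane impulses at impact, and the curvature correction to the normal force, change the velocity by a relative amount $O(\delta^2)$ per cell. Their effect on the speed is already contained in the energy balance. Their mean transverse effect vanishes by reflection symmetry. Their variance, like that of the energy loss, is $O(\delta^4)$ per cell and is negligible over $\delta^{-2}$ cells.

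We now measure speed in units of $\sqrt{a/\kappa}$, time in units of $1/\sqrt{a\kappa}$ and length in units of $1/\kappa$. With $W$ a standard Brownian motion, the model is

$$dv=(\cos\phi-v^2)\,dt,\qquad d\phi=-\frac{\sin\phi}{v}\,dt+\sqrt{\frac{2k}{v^3}}\,dW, \tag{4}$$

together with $\dot x=v\cos\phi$, $\dot y=v\sin\phi$ and $x(0)=0$. Its only parameter is

$$k=\frac{\kappa\sigma^2}{a^2}=\frac{\sin^2\theta_c}{\sin^2\theta},\qquad \sin\theta_c=\frac{1}{(R+r)^2}\sqrt{\frac{2\Lambda S}{3\pi}} . \tag{5}$$

The angular diffusion in (4) has the same form as in a Lorentz plasma [11]. On a line one has $\phi\equiv0$, and the ball tends to $v=1$, which is the square-root law.

## III. Results

We write $E$ for expectation and $\langle\cdot\rangle$ for a stationary average. The relation $A\asymp B$ means that $A/B$ stays between two positive constants. The initial velocity is arbitrary but nonzero, and constants may depend on it and on $k$ unless we say otherwise.

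**Theorem 1 (steady motion).** *Let $0<k<1$. The velocity has a unique stationary distribution, and*

$$\langle v^4\rangle=1-k. \tag{6}$$

*Almost surely $x(t)/t$ converges to*

$$V=\Gamma(k)\,(1-k),\qquad 1\le\Gamma(k)\le 10/7. \tag{7}$$

*The factor $\Gamma$ tends to $1$ as $k\to0$, and to a limit $\Gamma_c$ as $k\uparrow1$.*

**Theorem 2 (creep).** *Let $1\le k\le3/2$. Almost surely $x(t)\to\infty$, and as $t\to\infty$*

$$Ex(t)\asymp\begin{cases}t/\ln t,&k=1,\\ t^{3-2k},&1<k<3/2,\\ \ln t,&k=3/2.\end{cases} \tag{8}$$

*Let $T_\epsilon$ be the first time at which $v=\epsilon$. As $\epsilon\to0$, $Ex(T_\epsilon)\asymp\epsilon^{2k-3}$ for $k<3/2$, and $Ex(T_\epsilon)\asymp\ln(1/\epsilon)$ for $k=3/2$.*

**Theorem 3 (pinning).** *Let $k>3/2$. Almost surely $v\to0$ and the position of the ball converges. The tail of the stopping distance $x(\infty)$ decays at least exponentially. As $k\downarrow3/2$, with constants independent of $k$,*

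$$Ex(\infty)\asymp\frac1{2k-3}. \tag{9}$$

In physical units, Theorem 1 reads

$$V=\Gamma\sqrt{\frac{g\sin\theta}{\kappa}}\left(1-\frac{\sin^2\theta_c}{\sin^2\theta}\right). \tag{10}$$

Setting $\Gamma=1.2$ gives $V$ to within 20% for every $\theta>\theta_c$. Expanding (10) at the threshold gives the friction law

$$g\sin\theta=g\sin\theta_c+\frac V\tau+o(V),\qquad \tau=\frac{2\Gamma_c}{\sqrt{\kappa g\sin\theta_c}} . \tag{11}$$

The first term acts as a Coulomb friction, and the second is viscous. The value $k=3/2$ corresponds to $\sin\theta_p=\sqrt{2/3}\,\sin\theta_c$.

### Exact identities

Put $c=\cos\phi$, $s=\sin\phi$ and $z=1/v$. The generator of (4) is

$$\mathcal L=(c-v^2)\,\partial_v-\frac sv\,\partial_\phi+\frac k{v^3}\,\partial_\phi^2 .$$

Since $d(v^2/2)=(vc-v^3)\,dt$, we have the energy balance

$$x(t)=\tfrac12(v_t^2-v_0^2)+\int_0^tv^3\,dt'. \tag{12}$$

We construct functions on which $\mathcal L$ acts simply by adding angular corrections to powers of $v$, in the manner of the perturbed test function method [12]. Let $\lambda_p=(v^p-1)/p$, with $\lambda_0=\ln v$, and let $\psi=c^3/9-c/3$. Differentiation gives

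$$\begin{aligned}
\mathcal L\lambda_p&=v^{p-1}(c-v^2),\\
\mathcal L(v^nc)&=v^{n-1}[1+(n-1)c^2]-nv^{n+1}c-kv^{n-3}c,\\
\mathcal L(v^ns^2)&=v^{n-1}s^2[(n-2)c-nv^2]+2kv^{n-3}(2c^2-1),\\
\mathcal L(v^n\psi)&=v^{n-1}[n(c-v^2)\psi-s^4/3]+kv^{n-3}s^2c .
\end{aligned} \tag{13}$$

For $j>-2$ define

$$F_j=k\lambda_{j-1}+v^{j+1}c+(j+1)\lambda_{j+3}-\frac j{4k}v^{j+3}s^2 .$$

The first three lines of (13) combine to give

$$\mathcal LF_j=\Big(1-k+\frac j2\Big)v^j-(j+1)v^{j+4}+\frac j{4k}v^{j+2}s^2\big[(j+3)v^2-(j+1)c\big]. \tag{14}$$

In particular,

$$\mathcal LF_0=1-k-v^4. \tag{15}$$

The region $v\le1$ is invariant. A ball launched with $v_0>1$ slows down monotonically while $v>1$, and there $\mathcal LF_0\le-k$. Its mean time to reach $v=1$ is therefore bounded uniformly over $1\le v\le v_0$, and by the Markov property this time has an exponential tail. Such a transient affects none of the theorems. From now on the state space is $0<v\le1$, and $C$ denotes a positive constant that may change from line to line.

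By Itô's formula, (15) gives

$$kz_t=kz_0+(k-1)t+\int_0^tv^4dt'-M_t+O(1), \tag{16}$$

where $M$ is a local martingale with quadratic variation $2k\int zs^2dt'$. Stopping at $T_\epsilon$ gives $Ez_{t\wedge T_\epsilon}\le C(1+t)$, with $C$ independent of $\epsilon$. Hence $v$ does not vanish in finite time, and Fatou's lemma gives $Ez_t\le C(1+t)$. It follows that $EM_t^2\le C(1+t)^2$. Using (16) again, we obtain

$$\frac{k-1}{k}\,t-C\le Ez_t\le C(1+t),\qquad Ez_t^2\le C(1+t)^2. \tag{17}$$

For $j\ge0$, the martingale associated with $F_j$ has quadratic variation rate $O(z)$. It is therefore square integrable, and has mean zero at bounded stopping times.

We also need irreducibility. The first and second brackets of the noise field with the drift have $v$ components proportional to $s$ and to $c$, which never vanish together. Hörmander's condition thus holds, and the transition densities are smooth. By steering $\phi$ to $0$ or $\pi$ and then turning quickly, one can approach any state with $v<1$ from any other state. The support theorem [13] then shows that the process is irreducible and that compact sets are petite, in the terminology of [14].

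For such a process the following criteria hold [14]. Suppose that a function $G$ tends to infinity as $v\to0$.

- If $\mathcal LG\le0$ for small $v$, the process is Harris recurrent.
- If $\mathcal LG$ is below a negative constant for small $v$, there is also a unique stationary distribution. Time averages of bounded functions converge to their stationary averages almost surely, from every initial state.

### Proof of Theorem 1

By (15), $G=-F_0$ satisfies the second criterion when $k<1$. Write $m_n=\langle v^n\rangle$. Equation (12) then gives $x(t)/t\to V=m_3$.

Choose $j\in(2k-2,0)$. Then $-F_j\ge z^{1-j}/C-C$, and (14) shows that $-\mathcal LF_j$ is bounded above. Stopping and Fatou's lemma give $Ez_t^{1-j}\le C(1+t)$, so $Ez_t=o(t)$ by Jensen's inequality.

Now $|F_0|$ and $|F_1|$ are at most $Cz$, while $\mathcal LF_0$ and $\mathcal LF_1$ are bounded. Taking expectations in Itô's formula and dividing by $t$ gives

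$$\langle\mathcal LF_0\rangle=\langle\mathcal LF_1\rangle=0.$$

The first relation is (6). Since $v\le1$, we have $m_4\le m_3\le m_4^{3/4}$, and therefore

$$1\le\Gamma\le(1-k)^{-1/4}.$$

This proves (7) for $k\le1/2$, and gives the limit $k\to0$.

For $1/2\le k<1$ we use the second relation, which reads

$$(3-2k)\,m_1=4m_5+\frac1k\big\langle v^3s^2(c-2v^2)\big\rangle .$$

The quantity $v^2s^2(c-2v^2)$ is positive only if $c>2v^2$. In that case $s^2\le2(1-c)$ gives

$$v^2s^2(c-2v^2)\le(2v^2)(1-c)(c-2v^2)\le\frac1{27},$$

because the three factors are nonnegative and sum to $1$. Thus

$$\Big(3-2k-\frac1{27k}\Big)m_1\le4m_5 .$$

The coefficient on the left is concave in $k$, and its endpoint values show that it is at least $26/27$ on $[1/2,1]$. With $b=10/7$ we conclude that

$$m_1\le\tfrac{54}{13}\,m_5\le b^4m_5. \tag{18}$$

For $\zeta=bv\in[0,10/7]$,

$$4\zeta^3-4\zeta^2+1-\zeta^4=(\zeta-1)^2(1+2\zeta-\zeta^2)\ge0 .$$

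Multiplying by $v$ and averaging gives $4b^2(bm_4-m_3)\ge b^4m_5-m_1\ge0$. Hence $m_3\le bm_4$, which completes the proof of (7).

It remains to show that $\Gamma$ converges as $k\uparrow1$. Let $\nu_k$ be the stationary distribution divided by $1-k$, so that

$$\int v^4d\nu_k=1,\qquad\int v^3d\nu_k=\Gamma(k).$$

By (18), $\int v\,d\nu_k\le b^4$. Every sequence $k\uparrow1$ therefore has a subsequence along which $\nu_k$ converges vaguely to a measure $\nu$. The two integrals above also converge, since the region $v<\epsilon$ contributes at most $b^4\epsilon^2$ to either.

Let $P_k$ be the transition kernel of (4) over an independent exponential time of mean $1$. For a continuous $f\ge0$ of compact support, $P_kf\to P_1f$ locally uniformly, by the continuous dependence of nonexplosive diffusions on their coefficients. For any continuous cutoff $0\le\omega\le1$ of compact support,

$$\int\omega\,P_1f\,d\nu=\lim\int\omega\,P_kf\,d\nu_k\le\lim\int f\,d\nu_k=\int f\,d\nu .$$

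Thus $\nu P_1\le\nu$, that is, $\nu$ is subinvariant.

At $k=1$ we have $-F_1=\ln z+O(1)$ and $\mathcal L(-F_1)=-v/2+O(v^3)$, so the process is recurrent by the first criterion. A recurrent irreducible chain has only one subinvariant measure, up to a constant factor [15]. The condition $\int v^4d\nu=1$ fixes that factor. All subsequences therefore have the same limit, and $\Gamma(k)\to\int v^3d\nu$. ∎

### Proof of Theorem 2

The following construction works for every $k\ge1$. Set $j=2k-2\ge0$, which removes the leading term of (14), and define

$$U=-F_j-\frac{j(j+1)}{(j+2)^2}\,v^{j+5}\psi .$$

By the last line of (13), the terms in $v^{j+2}s^2c$ cancel. What remains is $\mathcal LU=Bv^{2k+2}$, where

$$B=j+1-\frac{j(j+3)}{2(j+2)}s^2-\frac{j(j+1)}{(j+2)^2}\Big[(j+5)(c-v^2)\psi-\frac{s^4}3\Big].$$

The product $(c-v^2)\psi$ is nonpositive for $c\le0$, and is at most $c(1-c)/3\le1/12$ for $c>0$. Also,

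$$\frac{j+3}{j+2}\le\frac32,\qquad\frac{(j+1)(j+5)}{(j+2)^2}\le\frac43,$$

the second inequality being equivalent to $(j-1)^2\ge0$. Hence $B\ge j+1-3j/4-j/9\ge1$. We have shown that

$$v^{2k+2}\le\mathcal LU\le Cv^{2k+2},\qquad U=kw(v)+O(1), \tag{19}$$

where

$$w(v)=\frac{v^{2k-3}-1}{3-2k}\ge0,$$

with $w=\ln(1/v)$ at $k=3/2$. The martingale associated with $U$ again has quadratic variation rate $O(z)$.

For a bounded stopping time $T$, put $I_n=E\int_0^Tv^ndt$. This quantity decreases with $n$. When $n>1$ the function $F_n$ is bounded, so (14) gives

$$I_n\le C(1+I_{n+2})\qquad(n>1,\ n\ne2k-2). \tag{20}$$

Choose $n_0\in(1,2]$ such that none of $n_0,n_0+2,\dots$ equals $2k-2$. Iterating (20) until the index exceeds $2k+2$ gives

$$I_{2k+2}\le I_3\le I_2\le C(1+I_{2k+2}).$$

Combining this with (12) and (19), we find, with constants independent of $T$,

$$Ex(T)=I_3+O(1),\qquad 1+I_3\asymp1+I_2\asymp1+Ew(v_T). \tag{21}$$

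First take $T=t\wedge T_\epsilon$. Then $I_3$ is bounded uniformly in $t$, and $I_3\ge\epsilon^3ET$, so $T_\epsilon$ has finite mean. Letting $t\to\infty$ gives the statements about $Ex(T_\epsilon)$.

Next take $T=t$ and $1<k\le3/2$. The function $w$ is increasing and concave in $z$, so (17) gives $Ew(v_t)\le w(1/Ct)$ for large $t$. By (17) and the Paley–Zygmund inequality, $z_t\ge t/C$ with probability at least $1/C$. This gives a lower bound of the same order, and proves the last two cases of (8).

At $k=1$ we have $w=z-1$, so we need the order of $A=Ez_t\ge1$. Differentiate $F_j$ and (14) with respect to $j$ at $j=0$. The resulting function $J$ satisfies

$$J=z\ln z-z+O(1),\qquad\mathcal LJ=\tfrac12+O(v^2).$$

Its martingale has quadratic variation rate $O(z^2)$, which is integrable by (17). Since $I_2\le CA$ by (21), we obtain

$$E[z_t\ln z_t]=t/2+O(A).$$

Jensen's inequality, applied to the law of $z_t$ and to that law weighted by $z_t/A$, gives for large $t$

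$$A\ln A\le E[z_t\ln z_t]\le A\ln(Ez_t^2/A)\le A\ln(Ct^2).$$

The first inequality implies $A\le Ct/\ln t$, and the others imply $A\ge t/(C\ln t)$. This completes (8).

Finally, suppose that $\int_0^\infty v^{2k+2}dt$ is finite along some trajectory. Since $U$ is bounded below, (19) shows that its martingale part is bounded below along that trajectory. A continuous local martingale almost surely either converges or oscillates between $\pm\infty$, so $U$ converges. For $k\le3/2$, $w$ diverges at $v=0$. The speed must then stay away from zero, which contradicts the supposition. Hence $\int v^3dt\ge\int v^{2k+2}dt=\infty$ almost surely, and $x\to\infty$ by (12). ∎

### Proof of Theorem 3

For $k>3/2$ the function $U$ is bounded. By (19) and (20), the variable $Q=\int_0^\infty v^3dt$ satisfies $EQ\le K$, with one constant $K$ for all initial states with $v\le1$. Since $|\dot v|\le2$, finiteness of $Q$ implies $v\to0$. Equation (12) then gives $x(\infty)=Q-v_0^2/2$.

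For the transverse coordinate, direct differentiation gives

$$\mathcal L(v^4s)=-k\,vs+O(v^3).$$

The associated martingale has total quadratic variation $2k\int v^5c^2dt\le2kQ$, so it converges. Therefore $y=\int vs\,dt$ converges too.

Markov's inequality gives $P(Q>2K)\le1/2$ from every initial state. Restarting the process each time $\int v^3dt$ has gained $2K$ gives $P(Q>2Kn)\le2^{-n}$. This is the exponential tail.

For $3/2<k\le2$, the constants in (19) are uniform in $k$. So are those in (20) for $n=3$ and $n=5$, because then $1-k+n/2\ge1/2$. Since $7\ge2k+2$, these two steps give

$$I_{2k+2}\le I_3\le C(1+I_{2k+2})$$

uniformly in $k$. As $t\to\infty$, $Ew(v_t)\to1/(2k-3)$, whereas $0\le w(v_0)\le\ln(1/v_0)$. Equation (19) now gives (9). ∎

### Mechanism and comparison with experiment

The origin of these results can be seen at low speed. There the direction is randomized in a time proportional to $v^3$, so the drift velocity and the power supplied by gravity are proportional to $v^3$. The power lost in impacts is also proportional to $v^3$. Lowering the speed therefore does not restore the balance as it does on a line, and a threshold appears.

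Just above the threshold the ball spends most of its time wandering slowly, and advances in bursts. The viscous law arises because the fraction of time spent in bursts is proportional to $1-k$, as (6) expresses.

Several observed features follow from the theorems.

- The steady velocity is independent of the release velocity and of $e$, as reported in [3,8].
- Equation (10) has the form $V=\sqrt{g\ell}\,\mathcal F(\delta^{-2}\sin\theta)$. Hence $V\propto\sqrt R$ when ball and surface are enlarged together, as in [3].
- The pinning angle is independent of the release velocity, and the stopping distance diverges with exponent $1$. Both properties were inferred from measurements in [2].

The creep window, its exponent $3-2k$, and the ratio $\sin\theta_p/\sin\theta_c=\sqrt{2/3}$ are new predictions. At finite $\delta$ the ball can be caught in a single hollow once $v^2\sim g\ell\delta$, which corresponds to $\epsilon\sim\delta^{1/2}$ in the units of (4). Such trapping will round the transitions. In the creep window, Theorem 2 then suggests a stopping distance of order $\kappa^{-1}\delta^{\,k-3/2}$.

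We do not claim quantitative agreement with the existing experiments, which used rolling balls, mostly at moderate size ratios. Our linear law has an offset and holds near $\theta_c$, with a slope proportional to $(R+r)^2$. Far above $\theta_c$ it crosses over to $V\propto(R+r)\sqrt{\sin\theta}$. The measured size exponent, about $1.4$ [3], lies between these two powers but is not derived here. The thresholds measured on sand in [2] fall more slowly with $R$ than (5) predicts. Regime C requires $v^2\sim g\rho$ and lies outside our expansion.

## IV. Conclusions

We have constructed a stochastic model for a large ball on a rough plane, with coefficients fixed by the arrangement of the beads. For this model we have proved that quadratic losses in impacts, combined with transverse scattering, produce a threshold followed by viscous friction. The same equations give a square-root law when the transverse motion is suppressed. We have also bounded the mean velocity throughout the steady regime, located the pinning transition, and determined the exponents of the stopping distance and of an intermediate creep regime.

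The most direct test would use a large ball on a disordered monolayer of equal beads, for which $\Lambda$ and $S$ can be measured from an image of the surface. On the theoretical side, the next steps are to include rotation and unequal bead heights, and to prove the convergence of the mechanical motion to (4).
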